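# The anelastic approximation for self-gravitating stars, up to the Chandrasekhar limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the low Mach, low Froude and high Reynolds number limit for a heated, self-gravitating ball of gas surrounded by vacuum. The result holds for weak solutions and ill-prepared data, without symmetry and without any relation between the Mach and Reynolds numbers. For stable polytropes, $4/3<\gamma<2$, the limit is the anelastic system. For a white dwarf near the Chandrasekhar mass it is not: the radius changes by order one and obeys a second order equation driven by conv.ection, heat and trapped sound. The proof combines a modulated energy estimate with an averaging argument that requires no non-resonance condition.

## 1. Introduction

Before it explodes as a Type Ia supernova, a white dwarf close to the Chandrasekhar mass goes through a long phase of subsonic convection. This phase is simulated with sound-proof equations, see Almgren et al. [1]. Donatelli and Feireisl [6] derived equations of this type from the compressible Navier–Stokes system with ill-prepared data. Their gas has positive density at infinity and adiabatic exponent $\gamma>3/2$, does not react, and is held by a prescribed potential. Sound then escapes to infinity, and their proof rests on this fact.

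A star has finite mass, is held by its own gravity, and traps sound. Near the Chandrasekhar mass its adiabatic exponent is close to $4/3$, where the equilibrium is only neutrally stable. We identify the singular limit in this situation, and find that the anelastic system has to be changed.

The *primitive system*, posed in $(0,T)\times\mathbb R^3$, is
$$\partial_t\varrho+\operatorname{div}(\varrho u)=0,\tag{1.1}$$
$$\partial_t(\varrho u)+\operatorname{div}(\varrho u\otimes u)+\varepsilon^{-2}\nabla p_\varepsilon(\varrho,\theta)=\nu_\varepsilon\operatorname{div}\mathbb S(\nabla u)+\varepsilon^{-2}\varrho\nabla\mathcal G\varrho,\tag{1.2}$$
$$\partial_t(\varrho\theta)+\operatorname{div}(\varrho\theta u)=\varrho\,Q(\varrho,\theta).\tag{1.3}$$
Here $\mathcal G=(-\Delta)^{-1}$, $\mathbb S$ is the Newtonian stress with fixed nonnegative shear and bulk viscosities, and the heat release $Q$ is bounded and Lipschitz. The coefficient $\nu_\varepsilon\ge0$ tends to zero at an arbitrary rate, and may vanish.

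Let $4/3\le\gamma<2$, $n=1/(\gamma-1)\in(1,3]$ and $H(\varrho)=\varrho^\gamma/\gamma$. The internal energy is $(1+\varepsilon^2\theta)H(\varrho)+\varepsilon^2k_\varepsilon(\varrho)$, so that
$$p_\varepsilon=\tfrac1n(1+\varepsilon^2\theta)H(\varrho)+\varepsilon^2q_\varepsilon(\varrho),\qquad q_\varepsilon=\varrho k_\varepsilon'-k_\varepsilon.\tag{1.4}$$
In the *stable case* $\gamma>4/3$ we take $k_\varepsilon=0$ and $\kappa=0$; this is the pressure law of [6]. In the *critical case* $\gamma=4/3$ we assume that
$$k_\varepsilon\in C^1(0,\infty)\text{ is concave},\qquad 0\le k_\varepsilon\le C\varrho^{2/3},\qquad k_\varepsilon\to\kappa\varrho^{2/3}\text{ pointwise}.\tag{1.5}$$
This includes Chandrasekhar's exact law for a degenerate electron gas [5], for which $H'+\varepsilon^2k_\varepsilon'=(\varrho^{2/3}+\frac43\kappa\varepsilon^2)^{1/2}$.

The equilibrium is the Lane–Emden star occupying the unit ball $B$:
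$$\bar\varrho=w_+^n,\qquad w=\mathcal G\bar\varrho-\frac M{4\pi},\qquad M=\int\bar\varrho,\qquad I=\int\bar\varrho|y|^2.\tag{1.6}$$
The function $w$ is radial and decreasing, with a simple zero at $|y|=1$. In the critical case $M$ is the Chandrasekhar mass.

In that case we show that $\varrho\to a^{-3}\bar\varrho(y)$ and $u\rightharpoonup\dot a\,y+V(t,y)$, where $y=x/a(t)$. The *target system* is
$$\operatorname{div}(\bar\varrho V)=0,\tag{1.7}$$
$$\partial_tV+\frac{\dot a}aV+\frac1aV\cdot\nabla V+\nabla\Pi=-\frac{\mathcal T}{\gamma a^2}\nabla w,\tag{1.8}$$
$$\partial_t\mathcal T+\frac1aV\cdot\nabla\mathcal T=Q(a^{-3}\bar\varrho,\mathcal T),\tag{1.9}$$
$$I\ddot a=\frac1a\int\bar\varrho|V|^2+\frac1{a^2}\int\mathcal TH(\bar\varrho)-\kappa\int\bar\varrho^{2/3}+\frac32\,\frac{\mathcal A}{a^{5/2}}.\tag{1.10}$$
The constant $\mathcal A$ is the initial acoustic energy. Thus, in contrast with [6], the limit remembers the sound waves. **In the stable case, $a\equiv1$ and (1.10) is dropped.** Then (1.7)–(1.9) is the system of [6] with heating.

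The data are *ill-prepared*. We assume $\int\varrho_{0,\varepsilon}=M$, $|\theta_{0,\varepsilon}|\le C$, and
$$\frac{\varrho_{0,\varepsilon}-\bar\varrho}\varepsilon\to\sigma_0\ \text{in }L^1\cap L^\gamma,\qquad\sqrt{\varrho_{0,\varepsilon}}\,u_{0,\varepsilon}\to\sqrt{\bar\varrho}\,u_0\ \text{in }L^2,\qquad\theta_{0,\varepsilon}\to\theta_0\ \text{in }L^1(B).\tag{1.11}$$
We work in the frame where $\int\bar\varrho u_0=0$.

Anelastic limits were justified by Masmoudi [17], Feireisl et al. [10], [11], Bresch and Métivier [4], and recently Ou and Wang [19]. In these works, as in [6], the background is prescribed. We know of no earlier result for a self-gravitating star.

Some special cases of (1.10) are classical. With $V=0$, $\mathcal A=\kappa=0$ and constant $\mathcal T$, it is the equation of the homologous stars of Goldreich and Weber [12], whose expanding branch is studied in [13]. The last term is an instance of the extra force that arises in strongly constrained motion, see Takens [22] and, for fluids, [18], [7]. Crossings of eigenfrequencies are the usual obstacle to justifying such a term. Here all frequencies change by the same factor $a^{-3/2}$.

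The proof has three parts.

- We follow the position and radius of the weak solution itself. In the resulting frame the energy is coercive, including near the vacuum boundary. This step is close to the stability theory of Rein [20] and Lin, Wang and Zhu [14].
- We solve the resonant equations for the trapped waves. Their Hamiltonian structure lets us place every derivative on the wave of lowest frequency, so crude bounds on the normal modes suffice.
- We filter the waves as in Schochet [21] and Masmoudi [16], pass to the limit with an energy defect, and show that the defect vanishes.

Section 2 contains the definitions and the main theorem. The three parts above are carried out in Sections 3, 4 and 5.

## 2. Preliminaries, main result

Let $B_2$ be the ball of radius 2. We write
$$\|\sigma\|_{-1}=\|\nabla\mathcal G\sigma\|_{L^2},\qquad\mathcal F(\varrho)=\int H(\varrho)-\tfrac12\|\varrho\|_{-1}^2,$$
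$$\mathbb G[\sigma]=\nabla\mathcal G\sigma\otimes\nabla\mathcal G\sigma-\tfrac12|\nabla\mathcal G\sigma|^2\,\mathbb I,\qquad\text{so that}\quad\operatorname{div}\mathbb G[\sigma]=-\sigma\nabla\mathcal G\sigma.$$

### 2.1 Dissipative solutions of the primitive system

We consider $\varrho\ge0$ of mass $M$, with
$$\varrho,\ \varrho\theta\in C_{\rm weak}([0,T];L^\gamma),\qquad\varrho u\in C_{\rm weak}([0,T];L^{2\gamma/(\gamma+1)}),\qquad\sqrt\varrho\,u\in L^\infty L^2.$$
We require $|\theta|\le\|\theta(0)\|_\infty+t\sup|Q|$ and, if $\nu_\varepsilon>0$, $\nabla u\in L^2L^2$.

A *dissipative solution* satisfies, in the weak sense and with the given initial data,
$$\partial_t(\varrho\theta^i)+\operatorname{div}(\varrho\theta^iu)=i\varrho\theta^{i-1}Q,\qquad i=0,1,2,\tag{2.1}$$
$$\partial_t(\varrho u)+\operatorname{div}\big(\varrho u\otimes u+\varepsilon^{-2}p_\varepsilon\mathbb I+\varepsilon^{-2}\mathbb G[\varrho]-\nu_\varepsilon\mathbb S+\mathfrak R\big)=0.\tag{2.2}$$
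It also satisfies, for a.e. $t$, the energy inequality with initial energy $E_{0,\varepsilon}$:
$$\begin{aligned}&\int\Big(\tfrac12\varrho|u|^2+\theta H(\varrho)+k_\varepsilon(\varrho)\Big)+\frac{\mathcal F(\varrho)-\mathcal F(\bar\varrho)}{\varepsilon^2}+c_0|\mathfrak R|\\&\qquad+\nu_\varepsilon\int_0^t\!\!\int\mathbb S:\nabla u\ \le\ E_{0,\varepsilon}+\int_0^t\!\!\int H(\varrho)Q.\end{aligned}\tag{2.3}$$
Here $\mathfrak R(t)$ is a matrix-valued measure with total variation $|\mathfrak R|$, and $c_0>0$ is independent of $\varepsilon$.

**Remark 2.1.** Finite energy weak solutions correspond to $\mathfrak R=0$. The measure allows for concentration defects, or for a vanishing extra pressure $\mathfrak R=\delta_\varepsilon\varrho^2\mathbb I$. With the latter, global solutions of the polytropic and Chandrasekhar laws exist for $\nu_\varepsilon>0$, constant $\theta$ and $Q=0$, by Ducomet et al. [8]. Without self-gravitation, barotropic weak solutions are now known for $\gamma>9/8$ [15]. We do not address existence for variable $\theta$. As in [6], our theorem concerns any given family of solutions.

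### 2.2 Smooth solutions of the target problem

Let $\mathsf V$ be the Hilbert space of $\varphi\in H^1_{\rm loc}(B)$ with $\int\bar\varrho|\nabla\varphi|^2<\infty$, modulo constants. Let $\mathbb P$ be the orthogonal projection in $L^2(\bar\varrho\,dy)$ onto $(\nabla\mathsf V)^\perp$. The fields $\bar\varrho^{-1}\operatorname{curl}\zeta$ with $\zeta\in C_c^\infty(B)$ are dense in its range.

A *classical solution* of the target system has $V,\mathcal T\in C^1([0,T]\times\bar B)$ and $0<a\in C^2[0,T]$. Equation (1.8) is understood after applying $\mathbb P$.

**Proposition 2.2.** *Let $\gamma=4/3$, let $Q$ be smooth, and let $u_0,\theta_0\in H^4(B)$. For any values of $\mathcal A$ and $\dot a(0)$, system (1.7)–(1.10) has a local classical solution with $V(0)=\mathbb Pu_0$, $\mathcal T(0)=\theta_0$, $a(0)=1$.*

The proof is in Section 4.4. In the stable case we assume, as in [6], that a classical solution is given.

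### 2.3 Main result

The second variation of $\mathcal F$ at $\bar\varrho$ is
$$\mathcal L\sigma=H''\sigma-\mathcal G\sigma\quad\text{in }B,\qquad\text{where }H'':=H''(\bar\varrho)=\tfrac1nw^{1-n}.\tag{2.4}$$
We assume that $\sigma_0$ vanishes outside $B$, that $\int H''\sigma_0^2<\infty$, and that
$$\limsup_{\varepsilon\to0}E_{0,\varepsilon}\le\tfrac12\int\bar\varrho|u_0|^2+\tfrac12\int\sigma_0\mathcal L\sigma_0+\int\theta_0H(\bar\varrho)+\kappa\int\bar\varrho^{2/3}.\tag{2.5}$$
An example is $\varrho_{0,\varepsilon}=(w+\varepsilon r_0+o(\varepsilon))_+^n$, where $r_0\in C_c(\mathbb R^3)$ and $\sigma_0=nw_+^{n-1}r_0$ has zero integral. The constant $o(\varepsilon)$ adjusts the mass.

Let $\omega_j>0$ and $\varphi_j$ be the frequencies and velocity potentials of the normal modes of the star (Proposition 4.1). Put
$$c_j^0=\int\bar\varrho u_0\cdot\nabla\varphi_j+i\omega_j\int\sigma_0\varphi_j,\qquad\|c^0\|_s^2=\sum_j\omega_j^{2s}|c^0_j|^2,\qquad\mathcal A=\tfrac12\|c^0\|_0^2.\tag{2.6}$$
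The data for the target system are
$$V(0)=\mathbb Pu_0,\quad\mathcal T(0)=\theta_0,\quad a(0)=1,\quad\text{and, if }\gamma=\tfrac43,\quad I\dot a(0)=\int\bar\varrho u_0\cdot y.\tag{2.7}$$

**Theorem 2.3.** *Let $4/3\le\gamma<2$. There are $s$ and $C_*\ge0$, depending only on $\gamma$, with the following property. Let $(\varrho_\varepsilon,u_\varepsilon,\theta_\varepsilon)$ be dissipative solutions on $[0,T]$, with $\nu_\varepsilon\to0$ and data satisfying (1.11) and (2.5). Let $(V,\mathcal T,a)$ be a classical solution of the target system on $[0,T]$ with (2.6) and (2.7). Suppose that $\|c^0\|_s<\infty$ and*
$$C_*\|c^0\|_s\int_0^Ta^{-7/4}\,dt<1.\tag{2.8}$$
*Then, as $\varepsilon\to0$,*
$$\sup_{t\le T}\big\|a^3\varrho_\varepsilon(t,a\,\cdot)-\bar\varrho\big\|_{L^1\cap L^\gamma}\to0,\tag{2.9}$$
$$\operatorname*{ess\,sup}_{t\le T}\int_B\bar\varrho\,|\theta_\varepsilon(t,ay)-\mathcal T(t,y)|^2\,dy\to0,\tag{2.10}$$
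$$a^{3/2}(\sqrt{\varrho_\varepsilon}u_\varepsilon)(t,ay)-\sqrt{\bar\varrho}\Big(\dot ay+V+\sum_j\operatorname{Re}\big(c_j(t)e^{i\omega_j\tau_\varepsilon(t)}\big)\nabla\varphi_j\Big)\to0\tag{2.11}$$
*in $L^2((0,T)\times\mathbb R^3)$. The phases satisfy $\varepsilon\dot\tau_\varepsilon\to a^{-3/2}$ uniformly. The amplitudes $c_j$ are independent of $\varepsilon$, and $\frac12\sum|c_j|^2=\mathcal Aa^{-3/2}$. The sum in (2.11) tends to zero weakly.*

*If no relation $\omega_i+\omega_j=\omega_k$ holds, then $C_*=0$.*

**Remark 2.4.** For sound waves of any size, (2.8) holds on a time interval independent of $\varepsilon$. For well-prepared data, $c^0=0$, it is no restriction. If $\gamma=4/3$, then $\|c^0\|_s<\infty$ whenever $u_0$ and $\sigma_0/w^2$ are in $C^\infty(\bar B)$, see Section 4.1.

**Remark 2.5.** Let $\gamma=4/3$ and $Q=0$. A star of mass $M(1+\varepsilon^2\mu)$ is covered as well. Dividing $\varrho$ and $\varepsilon^2$ by $1+\varepsilon^2\mu$ restores the mass $M$ and shifts $\theta$ by $-\frac23\mu+O(\varepsilon^2)$.

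Suppose now that $\mathcal T$ is constant and $V(0)$ is a rotation on cylinders. Then $V=V(0)/a$, and (1.10) has the first integral
$$\frac I2\dot a^2+\frac1{2a^2}\int\bar\varrho|V(0)|^2+\frac{\mathcal A}{a^{3/2}}+\frac{\mathcal T}a\int H(\bar\varrho)+\kappa a\int\bar\varrho^{2/3}.$$
Three cases with $V=0$ are worth noting.

- If $\mathcal A=0$ and $\mathcal T,\kappa>0$, the star pulsates around $a\propto\mathcal T^{1/2}$. This is Chandrasekhar's mass–radius relation near the limiting mass.
- If $\mathcal A=0$, $\mathcal T<0$ and $\dot a(0)=0$, then $a$ reaches zero in finite time. The theorem applies up to any earlier time.
- If $\mathcal T=\kappa=0$ and $\mathcal A>0$, sound alone inflates the star.

## 3. Relative energy, uniform bounds

### 3.1 Coercivity of the energy

Let $\mathcal N$ be spanned by $y_1,y_2,y_3$ and, in the critical case only, $|y|^2$. Let $\Sigma_0$ consist of the functions $\sigma$ that vanish outside $B$ and satisfy $\int H''\sigma^2<\infty$ and $\int\sigma=0$. Set
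$$\Sigma=\Big\{\sigma\in\Sigma_0:\int\sigma\psi=0\text{ for all }\psi\in\mathcal N\Big\}.$$
The next lemma is classical in substance. Its radial part goes back to Eddington [9].

**Lemma 3.1.** *The form $\int\sigma\mathcal L\sigma$ is nonnegative on $\Sigma_0$. Its null space is $\{\operatorname{div}(\bar\varrho\nabla\psi):\psi\in\mathcal N\}$, and $\mathcal L$ maps this space to constants. Moreover,*
$$\int\sigma\mathcal L\sigma\ge c\int H''\sigma^2\quad\text{on }\Sigma.\tag{3.1}$$

*Proof.* Differentiate (1.6) along translations and, if $n=3$, along the scaling $\lambda w(\lambda y)$. This shows that $\mathcal L\partial_i\bar\varrho=0$ and, if $n=3$, that $\mathcal L\operatorname{div}(\bar\varrho y)$ is constant.

Decompose $\sigma$ into spherical harmonics. In degree $\ell$, the operator $\mathcal G$ has the positive radial kernel $(2\ell+1)^{-1}r_<^\ell r_>^{-\ell-1}$. In degree one, the compact operator $\mathcal G/H''$ has the positive eigenfunction $-\bar\varrho'$ with eigenvalue 1. By the Perron–Frobenius theorem this eigenvalue is the largest, and it is simple. In degrees $\ell\ge2$, comparison of kernels bounds the norm by $3/5$.

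For radial $\sigma$, write $\sigma=\operatorname{div}(\bar\varrho\,\zeta(|y|)y)$, so that $\|\sigma\|_{-1}^2=\int\bar\varrho^2\zeta^2|y|^2$. Let $\bar p=H(\bar\varrho)/n$. If $\sigma$ has compact support in $B\setminus\{0\}$, integration by parts and $\bar p'=\bar\varrho w'$ give
$$\int\sigma\mathcal L\sigma=\int\Big(\gamma\bar p|y|^2\zeta'^2+(3\gamma-4)|y||\bar p'|\zeta^2\Big).$$
By density and Fatou's lemma, the inequality "$\ge$" holds for all radial $\sigma\in\Sigma_0$. This identifies the null space.

The null space meets $\Sigma$ only in zero, since $\int\psi\operatorname{div}(\bar\varrho\nabla\psi)=-\int\bar\varrho|\nabla\psi|^2$. Compactness of $\mathcal G$ gives (3.1). ∎

For a density $R\ge0$ of mass $M$ and a number $\eta>0$, set
$$\sigma=\frac{R-\bar\varrho}\eta,\qquad e=\frac{H(R)-H(\bar\varrho)-w(R-\bar\varrho)}{\eta^2}\ge0.\tag{3.2}$$
Outside $B$ we have $\eta^2e=H(R)+|w|R$. By (1.6),
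$$\eta^{-2}\big(\mathcal F(R)-\mathcal F(\bar\varrho)\big)=\int e-\tfrac12\|\sigma\|_{-1}^2.\tag{3.3}$$

**Lemma 3.2.** *Let $\eta_k\to0$ and $\int e_k\le C$. Then $\sigma_k$ is bounded in $L^1\cap L^\gamma$. A subsequence converges weakly in $L^1$, and strongly in $\|\cdot\|_{-1}$, to some $\sigma\in\Sigma_0$. For every bounded $\phi\ge0$,*
$$\tfrac12\int\phi H''\sigma^2\le\liminf\int\phi\,e_k.$$

*Proof.* The Legendre transform of $H$ is $h_+^{n+1}/(n+1)$. Young's inequality at $h=w+\eta_kr$ and Taylor's formula give, for all $r$,
$$\sigma_kr\le e_k+\tfrac n2(w+\eta_k|r|)_+^{n-1}r^2.$$
Testing with $r\in L^{n+1}(B_2)$ bounds $\sigma_k$ in $L^\gamma(B_2)$. Since $\gamma>6/5$, this gives compactness in $\|\cdot\|_{-1}$ on $B_2$. Outside $B_2$, the formula for $e_k$ and $\gamma<2$ show that $\sigma_k\to0$ in $L^1\cap L^\gamma$.

Finally, multiply the inequality by $\phi$, integrate, and pass to the limit. Taking the supremum over bounded, compactly supported $r$ shows that $\sigma=0$ outside $B$ and gives the last assertion. ∎

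Fix $\chi\in C_c^\infty(B_2)$ with $\chi=1$ near $\bar B$.

**Lemma 3.3.** *There are $\delta,c>0$ such that, if $\|R-\bar\varrho\|_{-1}\le\delta$ and*
$$\int(R-\bar\varrho)\chi\psi=0\quad\text{for all }\psi\in\mathcal N,\tag{3.4}$$
*then $\int e-\frac12\|\sigma\|_{-1}^2\ge c\int e$.*

*Proof.* The claim is independent of $\eta$. If it fails, there is a sequence with $\eta_k:=\|R_k-\bar\varrho\|_{-1}\to0$ and $\limsup\int e_k\le\frac12$. Lemma 3.2 gives $\sigma\in\Sigma$ with $\|\sigma\|_{-1}=1$ and $\int H''\sigma^2\le1$. This contradicts (3.1). ∎

### 3.2 The moving frame

For functions $a_\varepsilon(t)>0$ and $z_\varepsilon(t)\in\mathbb R^3$, write $x=z_\varepsilon+a_\varepsilon y$ and
$$R_\varepsilon(t,y)=a_\varepsilon^3\varrho_\varepsilon(t,x),\qquad g_\varepsilon=\dot a_\varepsilon y+\dot z_\varepsilon,\qquad v_\varepsilon=u_\varepsilon(t,x)-g_\varepsilon,\qquad\vartheta_\varepsilon=\theta_\varepsilon(t,x).\tag{3.5}$$
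In the stable case $a_\varepsilon\equiv1$. We determine the parameters by imposing (3.4) on $R_\varepsilon$.

Up to a nonzero factor, the Jacobian of these conditions is the form $\int R_\varepsilon\nabla\psi\cdot\nabla(\chi\psi')$ on $\mathcal N$. If $\delta$ is small, it is uniformly nondegenerate while $\|R_\varepsilon-\bar\varrho\|_{-1}\le\delta$. The implicit function theorem gives $C^1$ parameters with $|a_\varepsilon(0)-1|+|z_\varepsilon(0)|\le C\varepsilon$. Differentiating (3.4) gives
$$\int R_\varepsilon v_\varepsilon\cdot\nabla(\chi\psi)=0,\qquad\psi\in\mathcal N.\tag{3.6}$$
Hence $|\dot a_\varepsilon|+|\dot z_\varepsilon|\le C\|\varrho_\varepsilon u_\varepsilon\|_{L^1}$. By (3.6) and (2.2), $g_\varepsilon$ is absolutely continuous in time.

Fix $0<a_-<\min a\le\max a<a_+$. Weak continuity and conservation of mass make $\varrho_\varepsilon$ continuous in $\|\cdot\|_{-1}$. Let $[0,T_\varepsilon]\subset[0,T]$ be the maximal interval on which the parameters exist, $\|R_\varepsilon-\bar\varrho\|_{-1}\le\delta$, and $a_-\le a_\varepsilon\le a_+$.

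Define $\sigma_\varepsilon,e_\varepsilon$ by (3.2) with $\eta_\varepsilon=\varepsilon\sqrt{a_\varepsilon}$, and put
$$\mathcal K_\varepsilon=\tfrac12\int R_\varepsilon|v_\varepsilon+g_\varepsilon|^2+\int e_\varepsilon-\tfrac12\|\sigma_\varepsilon\|_{-1}^2+c_0|\mathfrak R_\varepsilon|.$$
In the critical case, $\mathcal F(\varrho_\varepsilon)=\mathcal F(R_\varepsilon)/a_\varepsilon$. Also $\mathcal F(\bar\varrho)=0$ there, because $\bar\varrho$ is stationary under dilations. So in both cases (2.3) implies
$$\mathcal K_\varepsilon+\frac1{a_\varepsilon}\int\vartheta_\varepsilon H(R_\varepsilon)+a_\varepsilon^3\int k_\varepsilon(a_\varepsilon^{-3}R_\varepsilon)\le E_{0,\varepsilon}+\int_0^t\frac1{a_\varepsilon}\int H(R_\varepsilon)Q,\tag{3.7}$$
and the viscous dissipation may be added on the left.

We have $\int H(R_\varepsilon)\le C+\eta_\varepsilon^2\int e_\varepsilon$. For small $\varepsilon$, Lemmas 3.3 and 3.2 therefore give, on $[0,T_\varepsilon]$,
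$$\mathcal K_\varepsilon+\int e_\varepsilon+\|\sigma_\varepsilon\|_{L^1\cap L^\gamma}+|\dot a_\varepsilon|+|\dot z_\varepsilon|\le C,\qquad\|\nu_\varepsilon\mathbb S\|_{L^2L^2}\le C\sqrt{\nu_\varepsilon}.\tag{3.8}$$
By lower semicontinuity, the bounds on the density and kinetic energy hold at every time. In particular $\|R_\varepsilon-\bar\varrho\|_{L^1\cap L^\gamma}\le C\varepsilon$. Thus $T_\varepsilon\ge c>0$, and either $T_\varepsilon=T$ or $a_\varepsilon(T_\varepsilon)\in\{a_-,a_+\}$.

### 3.3 The equations in the moving frame

Introduce the fast time $\tau_\varepsilon(t)=\int_0^t(a_\varepsilon\eta_\varepsilon)^{-1}$. Equations (2.1) become
$$\partial_t(R_\varepsilon\vartheta_\varepsilon^i)+a_\varepsilon^{-1}\operatorname{div}(R_\varepsilon\vartheta_\varepsilon^iv_\varepsilon)=iR_\varepsilon\vartheta_\varepsilon^{i-1}Q(a_\varepsilon^{-3}R_\varepsilon,\vartheta_\varepsilon).\tag{3.9}$$
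In particular, for $\psi\in C^1_c(B_2)$,
$$\Big(\frac d{dt}+\frac{\dot a_\varepsilon}{2a_\varepsilon}\Big)\int\sigma_\varepsilon\psi=\dot\tau_\varepsilon\int R_\varepsilon v_\varepsilon\cdot\nabla\psi.\tag{3.10}$$

For $\xi\in C^1_c(B_2;\mathbb R^3)$, test (2.2) with $\xi(y)$ and subtract the continuity equation tested with $g_\varepsilon\cdot\xi$. Insert the exact identity $H(R_\varepsilon)=H(\bar\varrho)+\eta_\varepsilon w\sigma_\varepsilon+\eta_\varepsilon^2e_\varepsilon$. The result is
$$\Big(\frac d{dt}+\frac{\dot a_\varepsilon}{a_\varepsilon}\Big)\int R_\varepsilon v_\varepsilon\cdot\xi+\int R_\varepsilon\dot g_\varepsilon\cdot\xi=\dot\tau_\varepsilon\int\sigma_\varepsilon\Psi[\xi]+\frac{N_\varepsilon[\xi]}{a_\varepsilon}+F_\varepsilon[\xi]+\mathrm{err}_\varepsilon[\xi],\tag{3.11}$$
where
$$\begin{aligned}\Psi[\xi]&=\tfrac1nw\operatorname{div}\xi+\xi\cdot\nabla w-\mathcal G\operatorname{div}(\bar\varrho\xi),\\ N_\varepsilon[\xi]&=\int\big(R_\varepsilon v_\varepsilon\otimes v_\varepsilon+\tfrac1ne_\varepsilon\mathbb I+\mathbb G[\sigma_\varepsilon]\big):\nabla\xi,\\ F_\varepsilon[\xi]&=\int\Big(\frac{\vartheta_\varepsilon H(R_\varepsilon)}{na_\varepsilon^2}+a_\varepsilon^2q_\varepsilon(a_\varepsilon^{-3}R_\varepsilon)\Big)\operatorname{div}\xi,\\ |\mathrm{err}_\varepsilon[\xi]|&\le C\|\xi\|_{C^1}\big(|\mathfrak R_\varepsilon|+\|\nu_\varepsilon\mathbb S\|_{L^2}\big).\end{aligned}$$
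By concavity, $|q_\varepsilon|\le k_\varepsilon$, and $q_\varepsilon\to-\frac13\kappa\varrho^{2/3}$ locally uniformly.

Inside $B$ we have $\Psi[\xi]=\mathcal L\operatorname{div}(\bar\varrho\xi)$. Outside $B$ the singular term is controlled by the energy. Indeed, suppose $\Psi[\xi]=\psi$ in $B$ for some $\psi\in W^{1,\infty}(\mathbb R^3)$. Then $\Psi[\xi]-\psi-\frac1nw\operatorname{div}\xi$ is bounded, Lipschitz and zero on $\partial B$, hence $O(|w|)$ outside $B$. There $0\le|w|\sigma_\varepsilon\le\eta_\varepsilon e_\varepsilon$, so
$$\dot\tau_\varepsilon\Big|\int\sigma_\varepsilon(\Psi[\xi]-\psi)\Big|\le C\big(\|\xi\|_{C^1}+\|\psi\|_{W^{1,\infty}}\big)\int_{B^c}e_\varepsilon.\tag{3.12}$$

If $\xi\in\nabla(\chi\mathcal N)$, then $\Psi[\xi]$ is constant in $B$ by Lemma 3.1. Since $\int\sigma_\varepsilon=0$, relations (3.6), (3.11) and (3.12) give
$$\|\ddot a_\varepsilon\|_{L^2(0,T_\varepsilon)}+\|\ddot z_\varepsilon\|_{L^2(0,T_\varepsilon)}\le C.\tag{3.13}$$

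## 4. Acoustic waves

### 4.1 Normal modes

Give $\Sigma$ the scalar product $\int\sigma\mathcal L\sigma'$. Let $\mathsf V_1$ be the orthogonal complement of $\mathcal N$ in $\mathsf V$.

**Proposition 4.1.** *There are orthonormal bases $\sigma_j$ of $\Sigma$ and $\varphi_j$ of $\mathsf V_1$, $j\ge1$, and numbers $0<\omega_1\le\omega_2\le\dots$, such that*
$$-\operatorname{div}(\bar\varrho\nabla\varphi_j)=\omega_j\sigma_j,\qquad\mathcal L\sigma_j=\omega_j\varphi_j.\tag{4.1}$$
*For some $m=m(\gamma)$,*
$$j\le C\omega_j^6,\qquad\omega_j^2\|\varphi_j\|_{C^2(\bar B)}+\|H''\sigma_j\|_{C^1(\bar B)}\le C\omega_j^m.\tag{4.2}$$

*Proof.* Normalize $\varphi\in\mathsf V$ to have zero mean on $\{|y|<1/2\}$. Since $n>1$, Hardy's inequality gives $\int w^{n-2}\varphi^2\le C\|\varphi\|_{\mathsf V}^2$. Hence, for $\sigma\in\Sigma$,
$$\|w^{n/2}\varphi\|_{H^1(B)}\le C\|\varphi\|_{\mathsf V},\qquad\Big|\int\sigma\varphi\Big|\le C\|\sigma\|_\Sigma\|\varphi\|_{\mathsf V}^{1/2}\|w^{n/2}\varphi\|_{L^2}^{1/2}.\tag{4.3}$$
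The pairing $\int\sigma\varphi$ on $\Sigma\times\mathsf V_1$ is therefore compact. It is nondegenerate in each variable. Its singular value decomposition gives bases with $\int\sigma_j\varphi_k=\omega_j^{-1}\delta_{jk}$.

This proves the first equation in (4.1) tested against $\mathsf V_1$, and the second tested against $\Sigma$. Tested against $\mathcal N$, respectively the null space of Lemma 3.1, both sides vanish. Choosing the additive constant in $\varphi_j$, we obtain (4.1).

By rotational invariance we may take $\varphi_j=f(r)Y_\ell$ and $H''\sigma_j=h(r)Y_\ell$, with $Y_\ell$ a normalized spherical harmonic. On the span of $\varphi_1,\dots,\varphi_j$, (4.3) gives
$$\|w^{n/2}\varphi\|_{H^1}\le C\omega_j^2\|w^{n/2}\varphi\|_{L^2}.$$
Thus $\ell\le C\omega_j^2$, and Weyl's law for the Neumann Laplacian gives $j\le C\omega_j^6$.

In the rest of the proof, $\lesssim$ allows a fixed power of $\omega_j$. Interior bounds follow from elliptic regularity. Near $r=1$, (4.1) gives
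$$r^2w^nf'=\int_r^1w^{n-1}Z\,dr',\qquad Z=n\omega_jr^2h-\ell(\ell+1)wf.$$
There is no constant of integration, because $\int w^nf'^2<\infty$. Write $d=1-r$ and $w=d\tilde w$, where $0<\tilde w\in C^2$. Then
$$f'(r)=r^{-2}\tilde w^{-n}\int_0^1t^{n-1}(\tilde w^{n-1}Z)(1-td)\,dt.\tag{4.4}$$

Recall that $H''\sigma_j=\omega_j\varphi_j+\mathcal G\sigma_j$, and that $\mathcal G\sigma_j$ is bounded. Since $n\le3$, the energy gives $|f|\lesssim d^{-1}$. Then (4.4) yields $|f'|\lesssim d^{-1}$, hence $|f|\lesssim d^{-1/2}$. A second application gives $\|f\|_{C^0}\lesssim1$. Now $\sigma_j$ is bounded, so $\|\mathcal G\sigma_j\|_{C^1}\lesssim1$. Two more applications give $\|h\|_{C^1}+\|f\|_{C^2}\lesssim1$. Finally, $\|Y_\ell\|_{C^2}\le C(1+\ell)^3$. ∎

Let $\mathsf X$ be the Hilbert space of pairs $U=(\sigma,v)$ with $\sigma\in\Sigma$ and $v\in L^2(\bar\varrho\,dy)$ orthogonal to $\nabla\mathcal N$. Each $U$ has an expansion
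$$\sigma=\sum\operatorname{Im}c_j\,\sigma_j,\qquad v=U^\flat+\sum\operatorname{Re}c_j\,\nabla\varphi_j,\qquad U^\flat=\mathbb Pv,$$
with $c_j$ given as in (2.6). We call $U$ *acoustic* if $U^\flat=0$, and use the norms $\|\cdot\|_s$ of (2.6) for such $U$.

The acoustic operator
$$J(\sigma,v)=\big(-\operatorname{div}(\bar\varrho v),\,-\nabla\mathcal L\sigma\big)$$
annihilates $U^\flat$ and multiplies $c_j$ by $i\omega_j$. It generates a group of isometries $e^{\tau J}$.

If $n=3$, then $w\in C^\infty(\bar B)$, and $J$ preserves the class of pairs with $\sigma/w^2,v\in C^\infty(\bar B)$. Such pairs therefore have rapidly decreasing coefficients, as claimed in Remark 2.4.

We call $U$ *regular* if
$$|||U|||=\|U^\flat\|_{C^1(\bar B)}+\sum\omega_j^m|c_j|<\infty,$$
and *elementary* if, in addition, only finitely many $c_j$ are nonzero. Fix $s=m+4$. By (4.2), $|||U|||\le C\|U\|_s$ for acoustic $U$. We extend $\varphi_j$ to $C^2_c(B_2)$, and $U^\flat$ to $C_c^1(B_2)$, by fixed bounded linear operators.

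### 4.2 Resonant interactions

Define
$$N(U,U)[\xi]=\int\Big(\bar\varrho\,v\otimes v+\frac{H''\sigma^2}{2n}\,\mathbb I+\mathbb G[\sigma]\Big):\nabla\xi.$$
This depends only on $\xi|_B$. By (3.1), its symmetric polarization satisfies
$$|N(U_1,U_2)[\xi]|\le C\|\xi\|_{C^1}\|U_1\|\|U_2\|.\tag{4.5}$$
For regular $W$, write $e^{\tau J}W=(\varsigma,\xi)$ and set
$$\bar N(U_1,U_2;W)=\operatorname{Av}N(e^{\tau J}U_1,e^{\tau J}U_2)[\xi(\tau)],$$
where $\operatorname{Av}$ is the mean over $\tau\in\mathbb R$. Then $|\bar N|\le C\|U_1\|\|U_2\|\,|||W|||$.

With $r=H''\sigma$, introduce the cubic form
$$\mathcal C(U)=\int_B\sigma\Big(\frac{|v|^2}2+\frac{1-n}{6}\frac{r^2}w\Big).$$

**Lemma 4.2.** *Let $U,W$ be elementary, with $e^{\tau J}U=(\sigma,v)$ and $e^{\tau J}W=(\varsigma,\xi)$. Then*
$$\bar N(U,U;W)=-\operatorname{Av}\int\bar\varrho\,(\operatorname{curl}U^\flat\times v)\cdot\xi-\operatorname{Av}\,d\mathcal C(\sigma,v)[\partial_\tau(\varsigma,\xi)].\tag{4.6}$$
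*For regular $U$, $\bar N(U,U;U)=0$.*

*Proof.* We have $\sigma=nw^{n-1}r$, and
$$\nabla\frac{H''\sigma^2}{2n}=\sigma\nabla r+\bar\varrho\nabla\Big(\frac{1-n}2\frac{r^2}w\Big).$$
The acoustic equations then show that the divergence of the tensor defining $N$ equals
$$\bar\varrho\operatorname{curl}v\times v+\bar\varrho\nabla\Big(\frac{|v|^2}2+\frac{1-n}2\frac{r^2}w\Big)-\partial_\tau(\sigma v).$$
Multiply by $-\xi$ and integrate by parts, using $\operatorname{div}(\bar\varrho\xi)=-\partial_\tau\varsigma$. All integrands are $O(w^{n-2})$ and all boundary terms are $O(w^{n-1})$, so this is justified. Averaging in $\tau$ gives (4.6).

For $W=U$, the first integrand vanishes and the second term is the mean of a derivative. The regular case follows by continuity. ∎

### 4.3 The wave profile

Write $U=V+U'$, where $V=U^\flat$ and $U'$ is acoustic. If $W=(0,W^\flat)$, then (4.6) gives
$$\bar N(U,U;W)=-\int\bar\varrho\,(V\cdot\nabla V)\cdot W^\flat.$$
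In particular, $\bar N(U',U';V)=0$. If $W$ is acoustic, then $\bar N(V,V;W)=0$, and we define acoustic states by
$$\langle\mathcal B_1(V)U',W\rangle=2\bar N(V,U';W),\qquad\langle\mathcal B_2(U'),W\rangle=\bar N(U',U';W).$$
The operator $\mathcal B_1(V)$ preserves each eigenspace of $J^2$. It is skew on each of them, by $\bar N(U,U;U)=0$ and $\bar N(U',U';V)=0$. By (4.2) and (4.5), $\|\mathcal B_1(V)U'\|\le C\|V\|\|U'\|_s$.

**Lemma 4.3.** *For elementary acoustic $U'$,*
$$\|\mathcal B_2(U')\|\le C\|U'\|_s^2,\qquad\big|\langle\mathcal B_2(U'),|J|^{2s}U'\rangle\big|\le C_*\|U'\|_s^3.$$
*If there is no relation $\omega_i+\omega_j=\omega_k$, then $\mathcal B_2=0$.*

*Proof.* Complexify and write $U'=\sum_\lambda U_\lambda$, where $JU_\lambda=i\lambda U_\lambda$. Let $v_\lambda$ be the velocity of $U_\lambda$. Only triples with $\lambda_1+\lambda_2+\lambda_3=0$ survive the average. This proves the last claim.

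Regard $\mathcal C$ as a symmetric trilinear form. For such a triple, polarization of (4.6) gives
$$N(U_{\lambda_1},U_{\lambda_2})[v_{\lambda_3}]=-3i\lambda_3\,\mathcal C(U_{\lambda_1},U_{\lambda_2},U_{\lambda_3}).$$
Hence, for *any* ordering of the triple,
$$|\lambda_3|\,|\mathcal C(U_{\lambda_1},U_{\lambda_2},U_{\lambda_3})|\le C\|U_{\lambda_1}\|\|U_{\lambda_2}\|\|v_{\lambda_3}\|_{C^1}.\tag{4.7}$$
By symmetry,
$$\langle\mathcal B_2(U'),|J|^{2s}U'\rangle=-i\sum_{\lambda_1+\lambda_2+\lambda_3=0}\Big(\sum_{k=1}^3\lambda_k|\lambda_k|^{2s}\Big)\mathcal C(U_{\lambda_1},U_{\lambda_2},U_{\lambda_3}).$$

Order the triple so that $|\lambda_3|\le|\lambda_2|\le|\lambda_1|$. Then $|\lambda_1|\le2|\lambda_2|$, and the mean value theorem bounds the inner sum by $C|\lambda_3||\lambda_1|^s|\lambda_2|^s$. Apply (4.7), and then the Cauchy–Schwarz inequality for fixed $\lambda_3$. This gives the bound
$$C\|U'\|_s^2\sum_\lambda\|v_\lambda\|_{C^1}\le C_*\|U'\|_s^3.$$

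For a general acoustic $W$, use (4.7) with the $C^1$ norm on the lower of the two frequencies of $U'$. This gives $|\langle\mathcal B_2(U'),W\rangle|\le C\|U'\|_s\|U'\|_1\|W\|$. ∎

**Proposition 4.4.** *Under condition (2.8), the problem*
$$\dot U'=-\frac34\frac{\dot a}aU'+\frac1a\big(\mathcal B_1(V)U'+\mathcal B_2(U')\big),\qquad c_j(0)=c_j^0,\tag{4.8}$$
*has a solution on $[0,T]$ that is Lipschitz in $\mathsf X$ and continuous in $|||\cdot|||$. It satisfies $\frac12\|U'\|^2=\mathcal Aa^{-3/2}$.*

*Proof.* Project (4.8) onto the frequencies $\omega_j\le K$. Along the resulting ordinary differential equation, $a^{3/4}\|U'\|$ is constant, and $Z=a^{3/4}\|U'\|_s$ satisfies $\dot Z\le C_*a^{-7/4}Z^2$. By (2.8), $\|U'\|_s$ and $\|\dot U'\|$ are bounded uniformly in $K$. Bounded sets of $\|\cdot\|_s$ are precompact in $|||\cdot|||$, so the Arzelà–Ascoli theorem allows us to let $K\to\infty$. ∎

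The coefficients $c_j(t)$ of this solution are the amplitudes in Theorem 2.3.

### 4.4 Proof of Proposition 2.2

Here $w\in C^\infty(\bar B)$. For $\beta\ge1$ let $L_\beta=w\Delta+\beta\nabla w\cdot\nabla$. We use an estimate of the type found in [2], [3]:
$$\|f\|_{H^{k+1}}\le C\big(\|L_\beta f\|_{H^k}+\|f\|_{H^k}\big),\qquad f\in C^\infty(\bar B).\tag{4.9}$$
By interior ellipticity, it suffices to prove it for $f$ supported in a thin collar. The case $k=0$ follows from
$$\int L_\beta f\;\nabla w\cdot\nabla f=\int\Big((\beta-1)(\nabla w\cdot\nabla f)^2+\tfrac12|\nabla w|^2|\nabla f|^2+O(w|\nabla f|^2)\Big).$$
Rotations commute with $L_\beta$. Moreover, up to terms of order at most $j$,
$$\partial_r^jL_\beta f=L_{\beta+j}\partial_r^jf+j(wr^{-2})'\Delta_{S^2}\partial_r^{j-1}f.$$
Induction on the number of radial derivatives gives (4.9).

Next we show that $\mathbb P$ is bounded on $H^k(B)$ for $k\ge2$. Let $Y$ be a polynomial field and $X=\mathbb PY$. The potential of $Y-X$ contains finitely many harmonics, so iterating the formula analogous to (4.4) shows that $X\in C^\infty(\bar B)$.

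We have $w\operatorname{div}X=-3X\cdot\nabla w$, so $X$ is tangent to $\partial B$. Taking the Laplacian of this identity gives
$$L_5\operatorname{div}X=3\nabla w\cdot\operatorname{curl}\operatorname{curl}Y+\text{terms of order at most one in }X.$$
By (4.9) and the usual div–curl estimate, $\|X\|_{H^k}\le C(\|Y\|_{H^k}+\|X\|_{H^{k-1}})$. Ehrling's lemma and the bound in $L^2(\bar\varrho\,dy)$ remove the last term.

Composing $\mathbb P$ with a right inverse of the curl, we recover $V\in H^k$ boundedly from any divergence-free $\Omega=\operatorname{curl}V\in H^{k-1}$. Equation (1.8) is equivalent to
$$\partial_t\Omega+\frac{\dot a}a\Omega+\frac1a\big(V\cdot\nabla\Omega-\Omega\cdot\nabla V+\Omega\operatorname{div}V\big)=-\frac{\nabla\mathcal T\times\nabla w}{\gamma a^2},$$
which preserves $\operatorname{div}\Omega=0$. This equation and (1.9) are transport equations along a field tangent to the boundary, coupled to the ordinary differential equation (1.10). For a short time, the standard iteration is bounded for $(\Omega,\mathcal T,a)\in H^3\times H^4\times C^1$ and contracts in $H^2\times H^3\times C^1$. Its limit is a classical solution. ∎

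## 5. Conclusion, proof of the main result

It suffices to prove the theorem along a subsequence of any given sequence. We may assume $T_\varepsilon\to T_0>0$, and we work on $[0,T_1]$ with $T_1<T_0$.

By (3.13), $a_\varepsilon\to b$ and $z_\varepsilon\to z$ in $C^1$. Put $g=\dot by+\dot z$. By (3.9) and the Arzelà–Ascoli theorem, $\vartheta_\varepsilon(t)\to\vartheta(t)$ weakly-$*$ in $L^\infty(B)$ for a.e. $t$. Since $1/\dot\tau_\varepsilon=O(\varepsilon)$ in $C^1$,
$$e^{i\lambda\tau_\varepsilon}\to0\quad\text{weakly-$*$ in }L^\infty(0,T_1),\qquad\lambda\ne0.\tag{5.1}$$

### Step 1 – filtering the waves

Let $W$ be elementary, with $e^{\tau J}W=(\varsigma,\xi)$. Let $\psi=\mathcal L\varsigma$, extended by means of the extensions of the $\varphi_j$. Then $\partial_\tau\xi=-\nabla\psi$ on $\mathbb R^3$, and $\partial_\tau\psi=-\Psi[\xi]$ in $B$. Evaluating at $\tau=\tau_\varepsilon(t)$, put
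$$\ell_\varepsilon(t;W)=\int R_\varepsilon v_\varepsilon\cdot\xi+\int\sigma_\varepsilon\psi.$$
Add (3.10) and (3.11). The singular terms cancel, up to (3.12). Moreover, $\int\bar\varrho\,\dot g_\varepsilon\cdot\xi=0$. Hence
$$\begin{aligned}\dot\ell_\varepsilon={}&-\frac{\dot a_\varepsilon}{a_\varepsilon}\Big(\int R_\varepsilon v_\varepsilon\cdot\xi+\frac12\int\sigma_\varepsilon\psi\Big)+\frac{N_\varepsilon[\xi]}{a_\varepsilon}+F_\varepsilon[\xi]\\&+|||W|||\;O\Big(\int_{B^c}e_\varepsilon+|\mathfrak R_\varepsilon|\Big)+o(1),\end{aligned}\tag{5.2}$$
with $o(1)$ in $L^2(0,T_1)$. We may therefore assume that $\ell_\varepsilon(\cdot\,;W)$ converges uniformly for a countable family of $W$ that is dense in $\mathsf X$.

Fix $t$. Every subsequence has a further one along which the following hold:

- all the numbers $e^{i\omega_j\tau_\varepsilon(t)}$ converge, so that $e^{\tau_\varepsilon(t)J}$ converges strongly to an orthogonal operator $\mathcal O$;
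- $\sigma_\varepsilon(t)\to\sigma$ as in Lemma 3.2;
- $\sqrt{R_\varepsilon}v_\varepsilon(t)\rightharpoonup\sqrt{\bar\varrho}\,v$ in $L^2(B)$.

By (3.4) and (3.6), $(\sigma,v)\in\mathsf X$. Also $\ell_\varepsilon(t;W)\to\langle\mathcal O^{-1}(\sigma,v),W\rangle$. Consequently
$$U(t):=\mathcal O^{-1}(\sigma,v)$$
does not depend on the subsequence. The function $U$ is bounded and weakly continuous in $\mathsf X$, and $\ell_\varepsilon(\cdot\,;W)\to\langle U,W\rangle$ for every elementary $W$.

At $t=0$, the $O(\varepsilon)$ change of frame alters $\int\sigma_\varepsilon\varphi_j$ only by $o(1)$, since $\varphi_j\perp\mathcal N$ in $\mathsf V$. Thus $U(0)$ has coefficients $c_j^0$ and $U^\flat(0)=\mathbb Pu_0$. By (3.6), $\dot b(0)=\dot a(0)$.

### Step 2 – the energy defect

Let $\hat U_\varepsilon=(\hat\sigma_\varepsilon,\hat v_\varepsilon)=e^{\tau_\varepsilon J}U$. Extend $\mathcal T$ to $C^1_c([0,T]\times B_2)$, and define
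$$\mathcal D_\varepsilon=\mathcal K_\varepsilon-\tfrac12\int\bar\varrho|g|^2-\tfrac12\|U\|^2,\qquad\mathcal S_\varepsilon=\tfrac12\int R_\varepsilon(\vartheta_\varepsilon-\mathcal T)^2.$$
In this step, $o(1)$ denotes bounded functions of $t$ that tend to zero a.e. Each assertion may be checked at a fixed $t$, along the subsequences of Step 1. Along them $\hat U_\varepsilon\to(\sigma,v)$ strongly. Set
$$d_\varepsilon=\sqrt{R_\varepsilon}(v_\varepsilon+g_\varepsilon)-\sqrt{\bar\varrho}(\hat v_\varepsilon+g),\qquad f_\varepsilon=e_\varepsilon-\tfrac12H''\hat\sigma_\varepsilon^2.$$
Then $d_\varepsilon\rightharpoonup0$ in $L^2(B)$ and $\|\sigma_\varepsilon-\hat\sigma_\varepsilon\|_{-1}\to0$. Therefore
$$\mathcal D_\varepsilon=\tfrac12\|d_\varepsilon\|_{L^2(\mathbb R^3)}^2+\int f_\varepsilon+c_0|\mathfrak R_\varepsilon|+o(1).\tag{5.3}$$

Apply Lemma 3.2 with the weights $\|\phi\|_\infty\pm\phi$. This gives $|\int\phi f_\varepsilon|\le\|\phi\|_\infty\int f_\varepsilon+o(1)$ for every bounded $\phi$. Hence, for $\xi$ in a compact subset of $C^1_c(B_2)$,
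$$\begin{gathered}\|d_\varepsilon\|_{L^2}^2+\int_{B^c}e_\varepsilon+|\mathfrak R_\varepsilon|\le C\mathcal D_\varepsilon+o(1),\\ \big|N_\varepsilon[\xi]-N(\hat U_\varepsilon,\hat U_\varepsilon)[\xi]\big|\le C\|\xi\|_{C^1}\mathcal D_\varepsilon+o(1).\end{gathered}\tag{5.4}$$
In $L^2(B_2)$ we have $\sqrt{R_\varepsilon}v_\varepsilon=\sqrt{\bar\varrho}\,\hat v_\varepsilon+d_\varepsilon+o(1)$. For a bounded field $\zeta$ supported in $B_2$, this gives
$$\Big|\int R_\varepsilon(\vartheta_\varepsilon-\mathcal T)v_\varepsilon\cdot\zeta-\int\bar\varrho(\vartheta-\mathcal T)\hat v_\varepsilon\cdot\zeta\Big|\le C\|\zeta\|_\infty(\mathcal D_\varepsilon+\mathcal S_\varepsilon)+o(1).\tag{5.5}$$

Let $\mathcal D$ and $\mathcal S$ be the weak-$*$ limits of $\mathcal D_\varepsilon$ and $\mathcal S_\varepsilon$ in $L^\infty(0,T_1)$. Then $\mathcal D\ge0$ and $\mathcal S\ge\frac12\int\bar\varrho(\vartheta-\mathcal T)^2$.

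### Step 3 – the limit equations

Insert (5.4) in (5.2). Expressions that are linear or quadratic in $\hat U_\varepsilon$ converge weakly in time to their averages. To see this, truncate $U$ to finitely many modes, control the remainder by (4.5), and use (5.1).

Let $\Gamma$ be the identity on $U^\flat$ and multiplication by $\frac34$ on acoustic states. The first bracket in (5.2) averages to $\langle\Gamma U,W\rangle$, since $\frac12+\frac12\cdot\frac12=\frac34$.

In $F_\varepsilon[\xi]$ only $W^\flat$ survives. We use $w\operatorname{div}W^\flat=-nW^\flat\cdot\nabla w$, which for $n=3$ also gives $\int\bar\varrho^{2/3}\operatorname{div}W^\flat=0$. Thus
$$\frac d{dt}\langle U,W\rangle=-\frac{\dot b}b\langle\Gamma U,W\rangle+\frac{\bar N(U,U;W)}b-\frac1{\gamma b^2}\int\bar\varrho\vartheta\,W^\flat\cdot\nabla w+|||W|||\,O(\mathcal D).\tag{5.6}$$
By density, (5.6) holds for all regular $W$.

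In the critical case, take $\xi=\nabla(\chi|y|^2/2)$ in (3.11). For $U=(\sigma,v)$ we have
$$N(U,U)[y]=\int\bar\varrho|v|^2+\tfrac12\int\sigma\mathcal L\sigma,$$
whose average along the group is $\langle\Gamma U,U\rangle$. Hence
$$I\ddot b=\frac{\langle\Gamma U,U\rangle}b+\frac1{b^2}\int\vartheta H(\bar\varrho)-\kappa\int\bar\varrho^{2/3}+O(\mathcal D).\tag{5.7}$$

To combine these equations, give $\mathsf X\times\mathbb R$ the norm $\|(W,\alpha)\|^2=\|W\|^2+I\alpha^2$. In the stable case the last component is always zero. For $Y=(U,\alpha)$ and $Y'=(W,\alpha')$, define
$$\mathcal B(Y,Y;Y')=\bar N(U,U;W)-\alpha\langle\Gamma U,W\rangle+\alpha'\langle\Gamma U,U\rangle,$$
$$\langle F(b,\vartheta),Y'\rangle=\alpha'\Big(\frac1{b^2}\int\vartheta H(\bar\varrho)-\kappa\int\bar\varrho^{2/3}\Big)-\frac1{\gamma b^2}\int\bar\varrho\vartheta\,W^\flat\cdot\nabla w.$$
With $Y=(U,\dot b)$, equations (5.6) and (5.7) read
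$$\frac d{dt}\langle Y,Y'\rangle=\frac1b\mathcal B(Y,Y;Y')+\langle F(b,\vartheta),Y'\rangle+\big(|||W|||+|\alpha'|\big)\,O(\mathcal D).\tag{5.8}$$

### Step 4 – temperature and energy

By (3.9),
$$\dot{\mathcal S}_\varepsilon=\int R_\varepsilon(\vartheta_\varepsilon-\mathcal T)\Big(Q(a_\varepsilon^{-3}R_\varepsilon,\vartheta_\varepsilon)-\partial_t\mathcal T-\frac{v_\varepsilon\cdot\nabla\mathcal T}{a_\varepsilon}\Big).$$
Use (1.9) in $B$, the vanishing of the mass outside $B$, the Lipschitz bound on $Q$, and (5.5). Since $\hat v_\varepsilon$ averages to $U^\flat$ and $\mathcal S_\varepsilon(0)\to0$, we obtain
$$\mathcal S(t)\le C\int_0^t\big(\mathcal S+\mathcal D+\|U^\flat-V\|^2+|b-a|^2\big).\tag{5.9}$$

Next, test (3.9) for $i=1$ with $\chi w/\gamma$, and note that $\bar\varrho w/\gamma=H(\bar\varrho)$. Let $h$ be the weak-$*$ limit of $\int H(R_\varepsilon)Q$. By (5.5),
$$\frac d{dt}\int\vartheta H(\bar\varrho)=\frac1{\gamma b}\int\bar\varrho\vartheta\,U^\flat\cdot\nabla w+h+O(\mathcal D+\mathcal S).$$
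It follows that
$$\frac d{dt}\Big(\frac1b\int\vartheta H(\bar\varrho)+\kappa b\int\bar\varrho^{2/3}\Big)=\frac hb-\langle F(b,\vartheta),Y\rangle+O(\mathcal D+\mathcal S).$$
Pass to the limit in (3.7), using Fatou's lemma for $k_\varepsilon$ and hypothesis (2.5). Subtract the integral of the last identity. The heating cancels, and for a.e. $t$,
$$\tfrac12\|Y\|^2+\tfrac M2|\dot z|^2+\mathcal D\le\tfrac12\|Y(0)\|^2+\int_0^t\langle F(b,\vartheta),Y\rangle+C\int_0^t(\mathcal D+\mathcal S).\tag{5.10}$$

### Step 5 – the relative energy inequality

Let $U'$ be given by Proposition 4.4, and put $Y^*=(V+U',\dot a)$. Then $Y^*(0)=Y(0)$, and
$$\langle\Gamma(V+U'),V+U'\rangle=\int\bar\varrho|V|^2+\tfrac32\mathcal Aa^{-3/2}.$$
By Section 4.3, the functional $\mathcal B(Y^*,Y^*;\cdot)$ is represented by a bounded function $\mathcal B^*(t)\in\mathsf X\times\mathbb R$. Equations (1.8), (1.10) and (4.8) together say that
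$$\dot Y^*=a^{-1}\mathcal B^*+F(a,\mathcal T).$$

By Lemma 4.2, $\mathcal B(Y',Y';Y')=0$ for regular $Y'$. Polarize $\mathcal B$ symmetrically in its first two arguments. Then, first for regular $Z$ and by density for all $Z$,
$$\langle\mathcal B^*,Y^*\rangle=0,\qquad2\mathcal B(Y^*,Z;Y^*)=-\langle\mathcal B^*,Z\rangle.\tag{5.11}$$

The function $Y^*$ is Lipschitz in $\mathsf X\times\mathbb R$ and continuous in the regular norm. By piecewise linear approximation in time, it is an admissible time-dependent test function in (5.8). Put $Z=Y-Y^*$. Combining (5.8), (5.10) and (5.11), we get
$$\begin{aligned}\tfrac12\|Z\|^2+\tfrac M2|\dot z|^2+\mathcal D\le\int_0^t\Big[&\langle F(b,\vartheta)-F(a,\mathcal T),Z\rangle+\Big(\frac1b-\frac1a\Big)\langle\mathcal B^*,Z\rangle\\&-\frac1b\mathcal B(Z,Z;Y^*)+C(\mathcal D+\mathcal S)\Big].\end{aligned}$$
Here $|\mathcal B(Z,Z;Y^*)|\le C\|Z\|^2$ and $\|F(b,\vartheta)-F(a,\mathcal T)\|\le C(|b-a|+\mathcal S^{1/2})$. Also $|b-a|^2\le C\int_0^t\|Z\|^2$.

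Together with (5.9), these bounds show that
$$\mathcal E=\|Z\|^2+|\dot z|^2+|b-a|^2+\mathcal D+\mathcal S$$
satisfies $\mathcal E(t)\le C\int_0^t\mathcal E$ for a.e. $t$. By Gronwall's lemma, $\mathcal E=0$.

### Step 6 – conclusion

We have shown that $b=a$ on $[0,T_1]$ for every $T_1<T_0$. Since $\dot a_\varepsilon$ is bounded, $a_\varepsilon(T_\varepsilon)\to a(T_0)\in(a_-,a_+)$. By the alternative at the end of Section 3.2, $T_\varepsilon=T$ for small $\varepsilon$. Steps 1–5 therefore apply with $T_1=T$.

Now (2.9) follows from (3.8), $a_\varepsilon\to a$ and $z_\varepsilon\to0$. The functions $\mathcal S_\varepsilon$ are uniformly Lipschitz and tend weakly to zero, so they tend to zero uniformly. This gives (2.10).

Finally, $\mathcal D=0$ and (5.4) give $d_\varepsilon\to0$ in $L^2((0,T)\times\mathbb R^3)$. Since $U=V+U'$, this is (2.11) in the frame $(a_\varepsilon,z_\varepsilon)$. The comparison functions lie in a compact subset of $L^2(\mathbb R^3)$, so that frame may be replaced by $(a,0)$. The acoustic sum tends weakly to zero by (5.1). Theorem 2.3 is proved. ∎
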